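# Orders of reductions of a point on a generic abelian variety: exact densities in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an elliptic curve with surjective $\ell$-adic representation, Jones and Rouse computed the density of primes at which a point has order prime to $\ell$. For abelian surfaces they obtained only bounds, and they asked for the limit of the density as the dimension grows. We give a closed formula in every dimension and for every $\ell$, and we determine the limit. For $\ell=2$ the density is $1205515/2064321$ in dimension two, and the limit is $0.581933572\ldots$. In dimension at least two we also remove all divisibility hypotheses on the point and find the whole distribution of the $\ell$-adic valuation of its order.

## 1. Introduction

Let $A$ be an abelian variety of dimension $g$ over a number field $F$, let $\alpha\in A(F)$, and let $\ell$ be a prime. We study the natural density of primes $\mathfrak p$ for which $\alpha\bmod\mathfrak p$ has order prime to $\ell$.

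### Previous results

Jones and Rouse [JR, Theorem 1.1] treat $g=1$. They assume that the $\ell$-adic representation is surjective, that $\alpha\notin\ell A(F)$, and that $\alpha\notin 2A(F(A[4]))$ if $\ell=2$. The density is then
$$\frac{\ell^5-\ell^4-\ell^3+\ell+1}{\ell^5-\ell^3-\ell^2+1}.\tag{1}$$
For $g=2$ they give bounds, such as the interval $[26701/46080,\ 1201/2048]$ for $\ell=2$. Their Question 1.3 asks whether, say for $\ell=2$, the density has a limit as $g\to\infty$, and what that limit is. Achter's appendix to [JR] proves existence for odd $\ell$ but gives no value.

Lombardo and Perucca [LP] proved that the density is always rational, and that it is effectively computable for elliptic curves. Bruin and Perucca [BP] treat composite moduli. Further explicit densities for elliptic curves appear in [G+] and [LR]. To my knowledge, no exact value was known for full symplectic image in any dimension $g\ge2$.

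The problem depends on the cokernel of $M-1$ for a random symplectic similitude $M$. For odd $\ell$, its limiting law as $g\to\infty$ was found by Garton [Ga] in two cases and by Lipnowski, Sawin and Tsimerman [LST] in general. Here we determine the law for each finite $g$ and every $\ell$.

### New results

Put $q=1/\ell$ and
$$(x)_n=\prod_{i=0}^{n-1}(1-xq^i),\qquad [x]_n=\prod_{i=0}^{n-1}(1-xq^{2i}),$$
with $1/(q)_n=1/[q^2]_n=0$ for $n<0$. Define
$$\epsilon_i=\frac{(-1)^iq^{i(i+1)}}{[q^2]_i},$$
and, for $0\le j\le h$,
$$c_{h,j}(t)=(-1)^jq^{j(j+1)}\,\frac{(1-t)(1-tq^{2h+1})(1-t^2q^{4j+1})}{(1-tq^{2j})(1-tq^{2j+1})}\cdot\frac{[q]_{h-j}\,[t^2q^{2h+2}]_j}{[q^2]_j\,[q^2]_{h-j}\,[t^2q^{2j+1}]_{h+1}}.$$

We assume throughout:

**(H)** $A$ has a polarization over $F$ of degree prime to $\ell$, and the image $\mathcal T\subseteq\mathrm{GSp}_{2g}(\mathbb Z_\ell)$ of Galois acting on $T=T_\ell A$ contains $\mathrm{Sp}_{2g}(\mathbb Z_\ell)$.

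The multiplier is the cyclotomic character, so its image is open in $\mathbb Z_\ell^\times$. Let $\pi_n$ be the Haar probability that the multiplier $m$ of an element of $\mathcal T$ has $\operatorname{ord}_\ell(m-1)=n$. Put $W(x)=\sum_{n\ge0}\pi_nx^n$. In the *surjective case* $\mathcal T=\mathrm{GSp}_{2g}(\mathbb Z_\ell)$,
$$\pi_0=\frac{\ell-2}{\ell-1},\qquad \pi_n=q^n\ \ (n\ge1),\qquad W(x)=\frac1{1-qx}-\frac q{1-q}.$$

**Theorem 1.** Assume (H) and $(g,\ell)\ne(1,2)$. Let $\alpha\in A(F)\setminus\ell A(F)$. If $\ell=2$, assume also that $\alpha\notin2A(F(A[2]))$. The density of primes at which $\alpha$ has order prime to $\ell$ is
$$\boxed{\ \mathcal F_g=\sum_{0\le j\le h\le g}\epsilon_{g-h}\,c_{h,j}(q)\,W\big(q^{j(2j+3)}\big).\ }$$
More generally, let $\alpha_1,\dots,\alpha_r\in A(F)$ be linearly independent modulo $\ell A(F(A[\ell]))$. The density of primes at which all of them have order prime to $\ell$ is
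$$\sum_{0\le j\le h\le g}\epsilon_{g-h}\,c_{h,j}(q^r)\,W\big(q^{j(2j+1+2r)}\big).$$

**Theorem 2.** For every $\ell$, including $\ell=2$, we have $\mathcal F_g=\mathcal F_\infty+O(\ell^{-g(g+2)/2})$ with an absolute implied constant, where
$$\mathcal F_\infty=(1-q)\sum_{j\ge0}(-1)^jq^{j(j+1)}(1-q^{4j+3})\frac{[q]_j}{[q^2]_{j+1}}\,W\big(q^{j(2j+3)}\big).$$

This answers both parts of Question 1.3 of [JR]. In the surjective case $\mathcal F_1$ equals (1), and the first values are as follows.

| | $g=1$ | $g=2$ | $g=3$ | $g=\infty$ |
|---|---|---|---|---|
| $\ell=2$ | 0.52381 | 0.58398 | 0.58191 | 0.58193 |
| $\ell=3$ | 0.66827 | 0.69519 | 0.69436 | 0.69437 |

In particular, the density is not monotone in $g$. For $g=\ell=2$ the formula reads
$$\mathcal F_2=\frac1{45}-\frac13\Big(\frac{80}{93}-\frac{6}{31\cdot63}\Big)+\frac{50176}{59055}-\frac{2176}{15841\cdot63}+\frac{748}{64897\cdot32767}=\frac{1205515}{2064321}.$$
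For comparison, the genus two example in [JR, Appendix B] has observed proportion $0.58405$ among primes up to $10^7$.

To treat arbitrary points we need some explicit matrices. For $0\le i\le2h$ put
$$\theta_h(i)=\prod_{j=0}^{i-1}\frac{1-q^{2h-2j}}{1-q^{2h-j}},$$
and let $\binom ai_\ell$ be the number of $i$-dimensional subspaces of $\mathbb F_\ell^a$. Define lower triangular matrices indexed by $0,\dots,2h$ by setting, for $b\le a$,
$$P(a,b)=\frac{q^{b(b+1)/2}(q)_a}{(q)_b\,[q^2]_{\lfloor(a-b)/2\rfloor}},\qquad C(a,b)=\frac{q^{b^2}(q)_a^2}{(q)_b^2\,(q)_{a-b}},$$
$$Q_h(a,b)=\sum_{i=b}^a(-1)^{i-b}\ell^{\binom{i-b}2}\binom ib_{\!\ell}\binom ai_{\!\ell}\,q^{ia}\,\theta_h(i).$$
Let $\Delta=\operatorname{diag}(q^a)$, and let $\mathbf z$ be the column vector with entries $(1-q)/(1-q^{a+1})$. Put
$$D_g(k)=\sum_{h=0}^g\frac{\epsilon_{g-h}}{[q^2]_h}\Big(\sum_{n<k}\pi_nP^nQ_hC^{k-1-n}\mathbf z+\sum_{n\ge k}\pi_nP^k(P\Delta)^{n-k}Q_h\Delta\mathbf z\Big)_{2h},\tag{2}$$
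where the subscript selects the entry of index $2h$. For large $n$, $\pi_n$ is a constant times $q^n$, so the infinite sum has a geometric tail. For example, in the surjective case with $k\ge1$ it equals $q^kP^k(1-qP\Delta)^{-1}Q_h\Delta\mathbf z$.

**Theorem 3.** Assume (H) and $(g,\ell)\neq(1,2)$. Let $\alpha\in A(F)$ be any point of infinite order, and write $\alpha=\ell^d\alpha_0$ with $\alpha_0\in A(F)\setminus\ell A(F)$. Put $e=d+1$ if $\ell=2$ and $\alpha_0\in2A(F(A[2]))$, and put $e=d$ otherwise. For every $k\ge0$, the primes at which the order of $\alpha$ has $\ell$-adic valuation at most $k$ have density $D_g(k+e)$.

When $(g,\ell)=(1,2)$, the one-point formulas still hold, with $e=d$, if $A$ and $\alpha_0$ satisfy the hypotheses of (1). One uses [JR, Theorem 5.2] in place of Lemma 11 below.

The main step is the evaluation of a local integral. Let $\mathrm{GSp}^{(m)}_{2g}(\mathbb Z_\ell)$ be the set of similitudes with multiplier $m$, with its $\mathrm{Sp}_{2g}(\mathbb Z_\ell)$-invariant probability measure.

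**Theorem 4.** Let $m\in\mathbb Z_\ell^\times$ have $\operatorname{ord}_\ell(m-1)=n<\infty$. For $s>0$ and $t=q^s$,
$$\int_{\mathrm{GSp}^{(m)}_{2g}(\mathbb Z_\ell)}|\det(M-1)|_\ell^s\,dM=\sum_{0\le j\le h\le g}\epsilon_{g-h}\,c_{h,j}(t)\,\big(q^{j(2j+1)}t^{2j}\big)^n.$$

### Classical identities used

The following are in [GR, Appendix II]. Euler's identities are
$$\sum_i\frac{z^i}{(q)_i}=\frac1{(z)_\infty},\qquad\sum_i\frac{z^i}{[q^2]_i}=\frac1{[z]_\infty},\qquad\sum_i\epsilon_iz^i=[q^2z]_\infty.\tag{3}$$
The $q$-Chu–Vandermonde sum is
$$\sum_{i=0}^N\frac{q^{\binom i2}(-c/y)^i(y)_i}{(q)_i(q)_{N-i}(c)_i}=\frac{(c/y)_N}{(q)_N(c)_N}.\tag{4}$$
The terminating very-well-poised ${}_6\phi_5$ sum, in base $q^2$, is
$$\sum_{j=0}^N\frac{1-xq^{4j}}{1-x}\,\frac{[x]_j[B]_j[B']_j[q^{-2N}]_j}{[q^2]_j[xq^2/B]_j[xq^2/B']_j[xq^{2N+2}]_j}\Big(\frac{xq^{2N+2}}{BB'}\Big)^j=\frac{[xq^2]_N\,[xq^2/(BB')]_N}{[xq^2/B]_N\,[xq^2/B']_N}.\tag{5}$$

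## 2. Moments of the cokernel

In this section and the next, $T=\mathbb Z_\ell^{2g}$ has a perfect alternating form $\langle\ ,\ \rangle$. The matrix $M$ is uniform in $\mathrm{GSp}^{(m)}_{2g}(\mathbb Z_\ell)$, where $n=\operatorname{ord}_\ell(m-1)<\infty$. Put $G_M=T/(M-1)T$. For a $\mathbb Z_\ell$-module $G$ put $a_i(G)=\dim\ell^{i-1}G/\ell^iG$.

Let $H=\bigoplus_{i=1}^a\mathbb Z/\ell^{\lambda_i}$ with $\lambda_1\ge\dots\ge\lambda_a\ge1$. Thus $a=a_1(H)$. Put $b=a_{n+1}(H)$ and
$$\Omega=\bigoplus_{i<j\le a}\mathbb Z/\ell^{\lambda_j},\qquad\Lambda(H)=|\Omega[\ell^n]|=\prod_{i=1}^n\ell^{\binom{a_i(H)}2}.$$
Also put
$$\Theta_h(a,b)=\prod_{i=0}^{b-1}(1-q^{2h-2i})\prod_{i=b}^{a-1}(1-q^{2h-i}).$$
Consider linearly independent $a$-tuples in the symplectic space $\mathbb F_\ell^{2h}$ whose first $b$ vectors are pairwise orthogonal. Choosing one vector at a time shows that their number is
$$\prod_{i<b}(\ell^{2h-i}-\ell^i)\prod_{b\le i<a}(\ell^{2h}-\ell^i)=\ell^{2ha-\binom b2}\,\Theta_h(a,b).\tag{6}$$

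**Proposition 5.** The group $G_M$ is almost surely finite, and for every $H$,
$$\mathbb E\,\#\mathrm{Sur}(G_M,H)=\sum_{h=0}^g\frac{\epsilon_{g-h}}{[q^2]_h}\,\Lambda(H)\,\Theta_h(a,b).$$

The orbit count in Steps 1 and 2 follows [Ga], which credits the classification of orbits to Michael and evaluates the moment for $g\ge a$. Step 3 handles all $g$.

*Proof. Step 1: orbits.* A surjection $f:T\to H$ has the form $v\mapsto(\langle x_i,v\rangle\bmod\ell^{\lambda_i})_i$. Here $x_1,\dots,x_a\in T$ are independent modulo $\ell$, and $x_i$ is determined modulo $\ell^{\lambda_i}$. Put
$$\omega(f)=(\langle x_i,x_j\rangle\bmod\ell^{\lambda_j})_{i<j}\in\Omega.$$
Composing $f$ with $M$ replaces $x_i$ by $mM^{-1}x_i$, so $\omega(fM)=m\,\omega(f)$.

The map $y\mapsto(\langle x_i,y\rangle)_{i<j}$ from $T$ to $\mathbb Z_\ell^{j-1}$ is onto. Therefore:

$(*)$ Adding an element of $\ell^\lambda T$ to $x_j$ can change the numbers $\langle x_i,x_j\rangle$, $i<j$, by arbitrary multiples of $\ell^\lambda$.

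Suppose $\omega(f)=\omega(f')$. Applying $(*)$ for $j=2,\dots,a$ in turn, we can represent $f$ and $f'$ by tuples with equal Gram matrices. By Witt's theorem over $\mathbb F_\ell$, their reductions extend to bases of $T/\ell T$ with equal Gram matrices. Lifting the new vectors and applying $(*)$ again gives two bases of $T$ with equal Gram matrices. Hence the nonempty fibres of $\omega$ are exactly the $\mathrm{Sp}(T)$-orbits.

By $(*)$ once more, an element $\omega\in\Omega$ is attained if and only if its reduction $\bar\omega$, viewed as an alternating matrix, is the Gram matrix of an independent tuple in $\mathbb F_\ell^{2g}$.

*Step 2: fixed points.* Surjections $G_M\to H$ correspond to surjections $f$ with $fM=f$. If $f$ lies in the orbit with invariant $\omega$, then $fM$ is uniform on the orbit with invariant $m\omega$. So an orbit contributes $1$ to the expectation if $m\omega=\omega$, and $0$ otherwise. The moment is therefore the number of attained elements of $\Omega[\ell^n]$.

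For $H=\mathbb Z/\ell^N$ this number is at most $1$. An infinite $G_M$ has at least $\ell^N-\ell^{N-1}$ surjections onto this group. Letting $N\to\infty$ shows that $G_M$ is almost surely finite.

*Step 3: counting attained elements.* Let $\bar\omega$ have rank $2\rho$, and put $\gamma=a-\rho$. Let $N_h(\bar\omega)$ count independent tuples in $\mathbb F_\ell^{2h}$ with Gram matrix $\bar\omega$. After a change of basis, such a tuple consists of $\rho$ mutually orthogonal hyperbolic pairs and an independent isotropic $(a-2\rho)$-tuple orthogonal to them. Thus
$$N_h(\bar\omega)=\prod_{i<\rho}(\ell^{2h-2i}-1)\ell^{2h-2i-1}\prod_{i<a-2\rho}(\ell^{2h-2\rho-i}-\ell^i)=\ell^{2ha-\binom a2}\frac{[q^2]_h}{[q^2]_{h-\gamma}}.$$
In particular, $\omega$ is attained exactly when $\gamma\le g$. Since $[q^2z]_\infty/[z]_\infty=1/(1-z)$, the identities (3) give
$$\mathbf 1_{\gamma\le g}=\sum_{h=0}^g\frac{\epsilon_{g-h}}{[q^2]_{h-\gamma}}=\sum_{h=0}^g\frac{\epsilon_{g-h}}{[q^2]_h}\,q^{2ha-\binom a2}N_h(\bar\omega).\tag{7}$$

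If $\omega$ is uniform in $\Omega[\ell^n]$, then $\bar\omega$ is uniform among the $\ell^{\binom a2-\binom b2}$ alternating matrices whose upper left $b\times b$ block vanishes. By (6), the average of $N_h(\bar\omega)$ is $\ell^{2ha-\binom a2}\Theta_h(a,b)$. Summing (7) over $\Omega[\ell^n]$ finishes the proof. ∎

## 3. Proof of Theorem 4

### Reduction to a matrix power

Write $|G|=\ell^{\operatorname{len}G}$ and $u_a=\prod_{i=0}^{a-1}(1-t^{-1}q^{-i})$. Every finite abelian $\ell$-group $G$ satisfies
$$t^{\operatorname{len}G}=\sum_H\frac{\#\mathrm{Sur}(G,H)}{|\operatorname{Aut}H|}\,t^{\operatorname{len}H}\,u_{a_1(H)},\tag{8}$$
where $H$ runs over isomorphism classes. Indeed, for $t=\ell^N$ this counts $N$-tuples in the dual of $G$ according to the subgroup they generate. Both sides are polynomials in $t$, so (8) holds for all $t$.

We use Hall's classical results (see [CL] and [Ma, Chapter II]) that $\sum_H|\operatorname{Aut}H|^{-1}<\infty$ and that
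$$\frac1{|\operatorname{Aut}H|}=\prod_{i\ge1}\frac{q^{a_i^2}}{(q)_{a_i-a_{i+1}}},\qquad a_i=a_i(H).$$
We also need the Cohen–Lenstra formula
$$v_b:=\sum_{a_1(H)=b}\frac{t^{\operatorname{len}H}}{|\operatorname{Aut}H|}=\frac{q^{b^2}t^b}{(q)_b(tq)_b}.$$
To check it, note that the sums are determined by $v_0=1$ and $v_b=q^{b^2}t^b\sum_{i\le b}v_i/(q)_{b-i}$. The stated values satisfy this recursion by (4), with $c=tq$ and $y\to\infty$.

Define a lower triangular matrix $K$ by
$$\mu_a=q^{a(a+1)/2}t^a,\qquad K(a,b)=\frac{\mu_a}{(q)_{a-b}}.$$
Then
$$\frac{\Lambda(H)\,t^{\operatorname{len}H}}{|\operatorname{Aut}H|}=\prod_{i=1}^nK(a_i,a_{i+1})\prod_{i>n}\frac{q^{a_i^2}t^{a_i}}{(q)_{a_i-a_{i+1}}}.$$
The sum of this over all $H$ with $a_1=a$ and $a_{n+1}=b$ is $K^n(a,b)\,v_b$.

We have $|\det(M-1)|_\ell^s=t^{\operatorname{len}G_M}$. Take expectations in (8) and apply Proposition 5. The sums converge absolutely, because only groups of rank at most $2g$ contribute, and for these $u_{a}$, $\Lambda$ and $\Theta_h$ are bounded. The integral is therefore $\sum_{h=0}^g\epsilon_{g-h}J_h$, where
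$$J_h=\sum_{0\le b\le a\le2h}\frac{u_a}{(q)_{2h-a}}\,K^n(a,b)\,y(b),\qquad y(b)=v_b\,\frac{(q)_{2h-b}}{[q^2]_{h-b}}.\tag{9}$$
We evaluate $J_h$ by expanding $y$ in eigenvectors of $K$. Fix $h$ and put $x=t^2q$.

### Three summations

The first is an instance of Bailey's lemma.

**Lemma 6.** The vector $R_k(a)=\dfrac{\mu_a\,(-tq)_a}{(q)_{a-k}(xq)_{a+k}}$ satisfies $KR_k=\mu_kR_k$.

*Proof.* Both sides vanish for $a<k$. For $a=k+N$, use $\mu_{k+i}=\mu_kq^{\binom i2}(tq^{k+1})^i$ to get
$$(KR_k)(a)=\mu_a\mu_k\frac{(-tq)_k}{(xq)_{2k}}\sum_{i=0}^N\frac{q^{\binom i2}(tq^{k+1})^i(-tq^{k+1})_i}{(q)_i(q)_{N-i}(t^2q^{2k+2})_i}.$$
By (4), the sum equals $(-tq^{k+1})_N/\big((q)_N(t^2q^{2k+2})_N\big)$. ∎

**Lemma 7.** For $0\le b\le2h$ we have $y(b)=\sum_{j=0}^h\eta_jR_{2j}(b)$, where
$$\eta_j=(-1)^jq^{j(j-1)}\,\frac{1-xq^{4j}}{1-x}\cdot\frac{[x]_j\,[xq^{2h+1}]_j\,[q]_{h-j}}{[q^2]_j}.$$

*Proof.* Put $N=\lfloor b/2\rfloor$ and $N'=b-N$. Only the terms $j\le N$ contribute. Substitute
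$$\frac{[q]_h}{[q]_{h-j}}=(-1)^jq^{2hj-j^2}[q^{1-2h}]_j,\qquad\frac{(q)_b}{(q)_{b-2j}}=q^{2bj-2j^2+j}[q^{-b}]_j[q^{1-b}]_j,$$
and $(xq)_{b+2j}=(xq)_b[xq^{b+1}]_j[xq^{b+2}]_j$. Then $\sum_j\eta_jR_{2j}(b)$ becomes
$$\frac{\mu_b(-tq)_b[q]_h}{(q)_b(xq)_b}\sum_{j=0}^N\frac{1-xq^{4j}}{1-x}\,\frac{[x]_j[xq^{2h+1}]_j[q^{-b}]_j[q^{1-b}]_j}{[q^2]_j[q^{1-2h}]_j[xq^{b+2}]_j[xq^{b+1}]_j}\,q^{(2b-2h)j}.$$
Since $\{q^{-b},q^{1-b}\}=\{q^{-2N},q^{1-2N'}\}$, the inner sum is (5) with $B=xq^{2h+1}$ and $B'=q^{1-2N'}$. Its value is
$$\frac{[xq^2]_N\,[q^{2N'-2h}]_N}{[xq^{2N'+1}]_N\,[q^{1-2h}]_N}.$$

Reversing the two products that do not involve $x$ gives
$$[q]_h\frac{[q^{2N'-2h}]_N}{[q^{1-2h}]_N}=q^{N(2N'-1)}\frac{[q^2]_{h-N'}[q]_{h-N}}{[q^2]_{h-b}}=q^{\binom b2}\frac{(q)_{2h-b}}{[q^2]_{h-b}}.$$
(All three expressions vanish when $b>h$.) From $(xq)_b=[xq]_{N'}[xq^2]_N$ we also get
$$\frac{[xq^2]_N}{(xq)_b\,[xq^{2N'+1}]_N}=\frac1{[xq]_b}=\frac1{(tq)_b(-tq)_b}.$$
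Since $\mu_bq^{\binom b2}=q^{b^2}t^b$, the total is $y(b)$. ∎

**Lemma 8.** For $0<\tau<1$ and $N\ge0$,
$$\sum_{i=0}^{2N}\frac{(-q)^i(\tau)_i(-\tau q)_i}{(q)_i(\tau^2q^2)_i(q)_{2N-i}}=\frac{1-\tau q^{2N+1}}{(1-\tau q)\,[q^2]_N\,[\tau^2q^3]_N}.$$

*Proof.* Let $\phi(z)=\sum\phi_iz^i$, where $\phi_i=(-1)^i[\tau^2q^2]_i/\big((q)_i(\tau^2q^2)_i\big)$. Then
$$(1-q^i)(1-\tau^2q^{i+1})\,\phi_i=-(1-\tau^2q^{2i})\,\phi_{i-1}.\tag{10}$$
Equivalently,
$$(1+z)\phi(z)-(1+\tau^2q)\phi(qz)+\tau^2q(1-qz)\phi(q^2z)=0.$$
So $E(z)=\phi(z)/(z)_\infty$ satisfies
$$(1-z^2)E(z)-(1+\tau^2q)E(qz)+\tau^2qE(q^2z)=0.$$
Its coefficients obey $(1-q^i)(1-\tau^2q^{i+1})E_i=E_{i-2}$ and $E_0=1$. Hence $E$ is even and $E_{2N}=1/([q^2]_N[\tau^2q^3]_N)$.

Let $\psi(z)=\sum\psi_iz^i$ with $\psi_i=q^i\phi_i(1-\tau)/(1-\tau q^i)$. By (3), the sum in the lemma is the coefficient of $z^{2N}$ in $\psi(z)/(z)_\infty$. By (10),
$$(1-\tau q)\psi_i=(1-\tau q^{i+1})\phi_i+(1+\tau q^i)\phi_{i-1}.$$
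Thus $(1-\tau q)\psi(z)=(1+z)\phi(z)-\tau q(1-z)\phi(qz)$. Dividing by $(z)_\infty$ turns the right side into $(1+z)E(z)-\tau qE(qz)$. Comparing coefficients of $z^{2N}$ proves the lemma. ∎

### Conclusion

We have $u_a\mu_a=(-q)^a(t)_a$. Put $a=2j+i$ and apply Lemma 8 with $\tau=tq^{2j}$ and $N=h-j$:
$$\sum_{a=0}^{2h}\frac{u_aR_{2j}(a)}{(q)_{2h-a}}=q^{2j}\,\frac{(t)_{2j}(-tq)_{2j}}{(t^2q^2)_{4j}}\cdot\frac{1-tq^{2h+1}}{(1-tq^{2j+1})[q^2]_{h-j}[t^2q^{4j+3}]_{h-j}}.$$
Now $(t)_{2j}(-tq)_{2j}=[t^2q^2]_{2j}(1-t)/(1-tq^{2j})$ and $(t^2q^2)_{4j}=[t^2q^2]_{2j}[t^2q^3]_{2j}$. So the right side is
$$\frac{q^{2j}(1-t)(1-tq^{2h+1})}{(1-tq^{2j})(1-tq^{2j+1})\,[q^2]_{h-j}\,[xq^2]_{h+j}}.$$
Its product with $\eta_j$ is $c_{h,j}(t)$, because $(1-x)[xq^2]_{h+j}=[x]_j[xq^{2j}]_{h+1}$. By (9) and Lemmas 6 and 7,
$$J_h=\sum_{j=0}^hc_{h,j}(t)\,\mu_{2j}^n.$$
Since $\mu_{2j}=q^{j(2j+1)}t^{2j}$, Theorem 4 follows. ∎

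## 4. The exact law of the cokernel

**Proposition 9.** Let $M$ be as in Section 2, and let $G$ be a finite abelian $\ell$-group with $a_i=a_i(G)$. Then
$$\Pr(G_M\cong G)=\sum_{h=0}^g\frac{\epsilon_{g-h}}{[q^2]_h}\prod_{i=1}^nP(a_{i-1},a_i)\cdot Q_h(a_n,a_{n+1})\cdot\prod_{i\ge n+2}C(a_{i-1},a_i).$$
In the $h$-th term we set $a_0=2h$, and this term is zero if $a_1>2h$.

*Proof.* We compare $G_M$ with a version of the linear model of [LST]. Let $S$ be a Haar-random symmetric $2h\times2h$ matrix over $\mathbb Z_\ell$. Independently, let $Y$ be a Haar-random $2h\times2h$ matrix conditioned on $B=Y-Y^\top$ being invertible over $\mathbb Z_\ell$. Put $X=X_h=S+\ell^nY$. The laws of $S$, $Y$ and $X$ are invariant under congruence.

The form $\bar B$ is uniform among nondegenerate alternating forms. By (6), it vanishes on a given $i$-dimensional subspace with probability
$$q^{\binom i2}\,\Theta_h(i,i)/\Theta_h(i,0)=q^{\binom i2}\theta_h(i).\tag{11}$$

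*Step 1: comparison of moments.* There are $|H|^{2h}\Theta_h(a,0)$ surjections $f:\mathbb Z_\ell^{2h}\to H$. By congruence invariance, to compute $\Pr(fX=0)$ we may take $f$ to be the standard projection. Since $X-X^\top=\ell^nB$, the condition $fX=0$ then says that
$$\ell^{\lambda_i}\mid X_{ij}\quad(i\le a,\ i\le j\le2h),\qquad\ell^{\lambda_j}\mid\ell^nB_{ij}\quad(i<j\le a).$$
Given $Y$, the first set of conditions has probability $|H|^{-2h}|\Omega|$. The higher digits of $B$ are uniform, so by (11) the second set has probability $\theta_h(b)\Lambda(H)/|\Omega|$. Hence
$$\mathbb E\,\#\mathrm{Sur}(\operatorname{coker}X_h,H)=\Lambda(H)\,\Theta_h(a,b).$$
As before, it follows that $\operatorname{coker}X_h$ is almost surely finite.

Only finitely many groups have rank at most $2g$ and exponent dividing $\ell^N$. On this set, ordered by size, the matrix $\#\mathrm{Sur}(G,H)$ is triangular with nonzero diagonal. So the moments determine the law modulo $\ell^N$, even for signed measures. Taking $\ell^N$ larger than the exponent of $G$, Proposition 5 gives
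$$\Pr(G_M\cong G)=\sum_{h=0}^g\frac{\epsilon_{g-h}}{[q^2]_h}\Pr(\operatorname{coker}X_h\cong G).\tag{12}$$

*Step 2: the law of $\operatorname{coker}X_h$.* By the classical rank counts, $C(a,b)$ is the probability that a uniform $a\times a$ matrix over $\mathbb F_\ell$ has corank $b$. For symmetric matrices this probability is $P(a,b)$, for all $\ell$ [Mw].

Condition a Haar-random matrix over $\mathbb Z_\ell$ on its reduction, of corank $b$, and split off an invertible block. The Schur complement is $\ell$ times a Haar-random $b\times b$ matrix. The same holds for symmetric matrices, using congruences. Thus the ranks $a_i$ of the cokernel form a Markov chain, with transition matrix $C$ in the general case and $P$ in the symmetric case (compare [Ev]).

Since $X\equiv S\pmod{\ell^n}$, the first $n$ transitions for $X$ are given by $P$. Now condition on $S$. After a congruence, which does not change the law of $Y$, we have $S=S_1\oplus\ell^nS_2$. Here $\ell^{n-1}S_1^{-1}$ is integral, $S_2$ has size $a_n$, and $S_1$ is empty if $n=0$. Row and column operations turn $X$ into $S_1\oplus\ell^nY'$, where
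$$Y'=Y_{22}+S_2-\ell^nY_{21}(S_1+\ell^nY_{11})^{-1}Y_{12}.$$
The matrix $S_2$ is symmetric. The last term is divisible by $\ell$ and does not involve $Y_{22}$. Adding these two terms to $Y_{22}$ preserves both Haar measure and $\bar B$, so $Y'$ has the law of $Y_{22}$.

Given its reduction, $Y_{22}$ is uniform. So every transition after the $(n+1)$-st is given by $C$.

It remains to find the law of the corank $b$ of $\bar Y_{22}$, a matrix of size $a=a_n$. Its first $i$ rows vanish exactly when $ia-\binom i2$ entries on or above the diagonal vanish and the corresponding $i\times i$ block of $\bar B$ vanishes. These events are independent, so by (11) the probability is $q^{ia}\theta_h(i)$. Counting $i$-dimensional subspaces of the left kernel gives
$$\mathbb E\binom bi_{\!\ell}=\binom ai_{\!\ell}\,q^{ia}\,\theta_h(i).$$
Gaussian binomial inversion shows that $b$ has law $Q_h(a,\cdot)$. ∎

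**Corollary 10.** For Haar-random $M\in\mathcal T$ we have $\mathbb E\,|\ell^kG_M|^{-1}=D_g(k)$.

*Proof.* We have $|\ell^kG|^{-1}=\prod_{i>k}q^{a_i(G)}$. For the $C$-chain started at $b$, the expected product of $q^{a_i}$ over all later states is the mean of $|\det|_\ell$ over $b\times b$ matrices. Reducing one column at a time, this mean is
$$\prod_{i=1}^b\frac{1-q^i}{1-q^{i+1}}=\mathbf z_b.$$
So the $h$-th chain in Proposition 9 has expectation $(P^nQ_hC^{k-1-n}\mathbf z)_{2h}$ if $n<k$. If $n\ge k$, it has expectation $(P^k(P\Delta)^{n-k}Q_h\Delta\mathbf z)_{2h}$. Averaging over $n$ gives (2). ∎

## 5. Proofs of Theorems 1 and 3

Put $V=T/\ell T$ and $F_\infty=F(A[\ell^\infty])$. A compatible system of $\ell$-power division points of $\alpha$ defines a Kummer cocycle $\xi_\alpha:\operatorname{Gal}(\bar F/F)\to T$. Its class modulo $\ell^i$ vanishes exactly when $\alpha\in\ell^iA(F)$. Let $\mathcal K(\alpha)$ be the image of $\operatorname{Gal}(\bar F/F_\infty)$ under $\xi_\alpha$, and write $M_\sigma$ for the action of $\sigma$ on $T$.

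**Lemma 11.** Assume (H) and $(g,\ell)\ne(1,2)$, and let $\alpha\in A(F)\setminus\ell A(F)$.

1. If $\ell$ is odd, or if $\ell=2$ and $\alpha\notin2A(F(A[2]))$, then $\mathcal K(\alpha)=T$.
2. If $\ell=2$ and $\alpha\in2A(F(A[2]))$, then $\mathcal K(\alpha)=2T$, and $\xi_\alpha(\sigma)\in(M_\sigma-1)T+2T$ for every $\sigma$.

*Proof.* The group $\mathcal K(\alpha)$ is a closed $\mathcal T$-stable subgroup of $T$. Since $\mathrm{Sp}(T)$ is transitive on primitive vectors, it is $0$ or $\ell^iT$ for some $i$.

If $\mathcal K(\alpha)\subseteq\ell^iT$, then $\xi=\xi_\alpha\bmod\ell^i$ factors through $\mathcal T$. As $-1\in\mathcal T$ is central, $2\xi(M)=(1-M)\xi(-1)$ (Sah's argument). Hence $2\alpha\in\ell^iA(F)$. By (H), $A(F)[\ell]=0$. It follows that $\mathcal K(\alpha)=T$ for odd $\ell$, and that $\mathcal K(\alpha)$ is $T$ or $2T$ for $\ell=2$.

Now let $\ell=2$, so that $g\ge2$. The quadratic forms on $V$ with polar form $\langle\ ,\ \rangle$ form a torsor under $V^*\cong V$. This defines a class $\vartheta\in H^1(\mathcal T,V)$ inflated from $\mathrm{Sp}(V)$. We claim that $\vartheta$ is the only nonzero class. (For the finite group $\mathrm{Sp}(V)$ this is due to Pollatsek [Po].)

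First, $\vartheta\neq0$. An invariant quadratic form would be constant on $V\setminus\{0\}$. Then $\langle x,y\rangle$ would be the same for all independent pairs, which is false for $g\ge2$.

Next, restriction to $\mathrm{Sp}(T)$ is injective on $H^1$, because $V^{\mathrm{Sp}(T)}=0$. Let $\xi$ be a continuous cocycle on $\mathrm{Sp}(T)$. For primitive $x\in T$, let $\tau_x(v)=v+\langle v,x\rangle x$. Any $\bar y\in\bar x^\perp\setminus\{0,\bar x\}$ lifts to some $y$ with $\langle x,y\rangle=0$. Then $\tau_x$ and $\tau_y$ commute, so
$$\langle\xi(\tau_y),\bar x\rangle\,\bar x=\langle\xi(\tau_x),\bar y\rangle\,\bar y.$$
Both sides must vanish. These $\bar y$ span $\bar x^\perp$, so $\xi(\tau_x)\in\mathbb F_2\bar x$.

The dense subgroup $\mathrm{Sp}_{2g}(\mathbb Z)$ is generated by $2g+1$ such transvections, the images of the Humphries generators [FM, Chapters 4 and 6]. So the cocycles form a space of dimension at most $2g+1$. The coboundaries have dimension $2g$, and the claim follows.

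If $\mathcal K(\alpha)=2T$, then $\xi_\alpha\bmod2$ gives a nonzero class in $H^1(\mathcal T,V)$, which must be $\vartheta$. This class dies over $F(A[2])$, so $\alpha\in2A(F(A[2]))$. Conversely, the last condition implies $\mathcal K(\alpha)\subseteq2T$.

For the final assertion it suffices to show that every $M\in\mathrm{Sp}(V)$ fixes a point of the torsor. This is well known, and the proof is short. For a form $\varphi$ in the torsor, $\varphi\circ M-\varphi$ is linear and vanishes on $\ker(M-1)$. It therefore equals $\lambda\circ(M-1)$ for some $\lambda\in V^*$, and $M$ fixes $\varphi-\lambda$. ∎

**Passing to densities.** Let $\mathfrak p\nmid\ell$ be a prime of good reduction, with Frobenius $\sigma$, and put $M=M_\sigma$. The Kummer sequence over the residue field and Lang's theorem give an isomorphism
$$A(\mathbb F_{\mathfrak p})\otimes\mathbb Z_\ell\cong G_M$$
that sends the reduction of $\alpha$ to the class of $\xi_\alpha(\sigma)$. So the order of $\alpha\bmod\mathfrak p$ has valuation at most $k$ exactly when $\ell^k\xi_\alpha(\sigma)\in(M-1)T$.

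This condition is locally constant where $\det(M-1)\ne0$. That set is open, and it has full measure by Proposition 5. By Chebotarev's theorem, the required density exists and equals the Haar probability of the condition. The same argument applies to several points. (This is the method of [JR, Theorems 3.2 and 3.8].)

**Proof of Theorem 3.** Given $M$, the vector $\xi_{\alpha_0}(\sigma)$ is uniform on a coset of $\mathcal K(\alpha_0)$. By Lemma 11, its class is uniform in $G_M$ in case 1 and uniform in $2G_M$ in case 2. So the class of $\xi_\alpha(\sigma)$ is uniform in $\ell^eG_M$. It is killed by $\ell^k$ with probability $|\ell^{k+e}G_M|^{-1}$. Now apply Corollary 10. ∎

**Proof of Theorem 1.** We first show that the joint Kummer image of $\alpha_1,\dots,\alpha_r$ is $T^r$. For the single point $\alpha$ this is Lemma 11.

The module $V$ is simple. Its endomorphisms commute with all transvections, so they preserve every line and are scalars. Suppose the joint image is proper. By Nakayama's lemma its reduction is a proper submodule of $V^r$, so it is killed by a nonzero map $(v_i)\mapsto\sum m_iv_i$ with $m_i\in\mathbb Z$. Then $\mathcal K(\sum m_i\alpha_i)\subseteq\ell T$. This contradicts Lemma 11 and the independence hypothesis.

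Given $M$, the $r$ classes in $G_M$ are therefore independent and uniform. They all vanish with probability $|G_M|^{-r}=|\det(M-1)|_\ell^r$. Apply Theorem 4 with $t=q^r$ and average over $n$ with weights $\pi_n$. ∎

## 6. Proof of Theorem 2

Put
$$\kappa_j=(-1)^jq^{j(j+1)}(1-q)(1-q^{4j+3})\frac{[q]_j}{[q^2]_{j+1}},\qquad\Psi_j(y)=\frac{[q^2y]_\infty\,[q^{2j+2}y]_{j+1}\,[q^{4j+5}y]_\infty}{[qy]_\infty}.$$
Setting $t=q$ in the definition of $c_{h,j}$ gives
$$c_{j+i,j}(q)=\kappa_j\,\frac{[q]_i\,[q^{2i+2j+2}]_{j+1}}{[q^2]_i\,[q]_{i+2j+2}}=\frac{\kappa_j}{[q^2]_\infty}\,\Psi_j(q^{2i}).$$
Write $\Psi_j(y)=\sum_d\psi_{j,d}\,y^d$. Then $\psi_{j,0}=1$, and
$$\sum_d|\psi_{j,d}|\le[-q^2]_\infty^3/[q]_\infty=O(1).$$
All implied constants here are absolute, since $q\le1/2$.

By (3), the sum $\sum_{i=0}^N\epsilon_{N-i}q^{2id}$ is the coefficient of $z^N$ in $[q^2z]_\infty/(1-q^{2d}z)$.

- For $d\ge1$, this quotient is the product $[q^2z]_\infty$ with one factor removed. The coefficient is therefore at most $|\epsilon_N|$ in absolute value.
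- For $d=0$, the coefficient is a partial sum of the alternating series $\sum\epsilon_i=[q^2]_\infty$. It differs from $[q^2]_\infty$ by at most $|\epsilon_N|$.

Taking $N=g-j$, we obtain
$$\sum_{h=j}^g\epsilon_{g-h}\,c_{h,j}(q)=\kappa_j+O\big(q^{j(j+1)+(g-j)(g-j+1)}\big).$$
The exponent equals $g(g+2)/2+2(j-g/2)^2$. Multiply by $W(q^{j(2j+3)})\in[0,1]$ and sum over $j\le g$. Since $\sum_{j>g}|\kappa_j|=O(q^{(g+1)(g+2)})$, this gives $\mathcal F_g=\mathcal F_\infty+O(q^{g(g+2)/2})$. ∎

In the surjective case with $\ell=2$, the limit asked for by Jones and Rouse is
$$\mathcal F_\infty=\frac7{12}-\frac{127}{90720}+\frac{2047}{414720\cdot32767}-\cdots=0.581933572\ldots$$
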